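# Optimal continuity criteria for stochastic heat equations on fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Yang proved that the mild solution of $dU=(\Delta U+\beta)\,dt+\sigma\,dW$ on a p.c.f. fractal of resistance dimension $d$ is jointly continuous when $\sigma$ has bounded moments of order $2p$ with $p>(d+1)^2$. We show that the exact thresholds are $p>d+1$ for operator-norm moments and $p>2d+1$ for pointwise moments, and we find the optimal moduli of continuity. We also settle the critical case. For multiplication coefficients, the optimal condition is membership of the Lorentz space $L^{4d+2,1}$ if $\sigma$ is predictable, and of $L^{4d+2,2}$ if $\sigma$ is deterministic. The results hold, and are sharp, on every compact Ahlfors regular resistance space.

## 1. Introduction

### 1.1 Setting

Let $(\mathcal E,\mathcal D)$ be a resistance form on a set $F$ which is compact in the resistance metric [K1, K2]
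$$R(x,y)=\sup\{|g(x)-g(y)|^2: g\in\mathcal D,\ \mathcal E(g)\le1\}.\tag{1}$$
Constants have zero energy, and composition with a 1-Lipschitz function does not increase energy. Let $\mu$ be a Borel probability measure such that, for some $d>0$, open balls satisfy
$$cr^d\le\mu(B(x,r))\le Cr^d\qquad(0<r\le1).\tag{2}$$

Fix a closed $\mu$-null set $\Gamma$, possibly empty. The restriction of $\mathcal E$ to functions vanishing on $\Gamma$ is a Dirichlet form on $H=L^2(F,\mu)$. Write $S_t$ for its semigroup and $q_t(x,y)=q_t^x(y)$ for its heat kernel.

This covers all the fractals and boundary conditions of [HY], with $d=d_H$ and $\Gamma=F^0\setminus b$; for (2), see [K1, §4.2]. It also covers infinitely ramified examples such as the planar Sierpiński carpet.

We use the time interval $[0,1]$, since other horizons follow by rescaling $\mathcal E$. Put
$$\theta=d+1,\qquad Q=2d+1,\qquad Z=[0,1]\times F,\qquad \nu=dt\otimes\mu,$$
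$$\rho((t,x),(s,y))=|t-s|^{1/\theta}\vee R(x,y).$$
Let $W$ be a cylindrical Wiener process on $H$ for a filtration $(\mathcal F_t)$. We study
$$U(t)=\int_0^tS_{t-s}\beta_s\,ds+\int_0^tS_{t-s}\sigma_s\,dW_s .$$
Throughout, $\beta$ is predictable and $\int_0^1\|\beta_s\|^2ds<\infty$ a.s. There are two cases, each with an amplitude $a$ on $Z$ and a dimension $D$.

* **(O)** $\sigma$ is a predictable process of bounded operators on $H$. Put $a(s,y)=\|\sigma_s\|$ and $D=\theta$.
* **(M)** $\sigma_s$ is multiplication by a predictable field $\sigma(s,\cdot)$. Put $a=|\sigma|$ and $D=Q$.

A *continuous version* of $U$ is an a.s. continuous field $\tilde u$ on $Z$ with $\tilde u(t,\cdot)=U(t)$ a.s. for each $t$. For $z=(t,x)$, put $k_z(s,y)=1_{s<t}\,q_{t-s}(x,y)$. The natural candidate is
$$u(z)=\int_Zk_z\beta\,d\nu+\int_0^1\langle\sigma_s^*k_z(s,\cdot),dW_s\rangle .$$

### 1.2 Previous results

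The main theorem of Hambly and Yang [HY] concerns p.c.f. sets. In either case it assumes
$$\sup_{z\in Z}\mathbb E\,a(z)^{2p}<\infty\tag{$H_p$}$$
for some $p>\theta^2$, together with a moment bound on $\beta$. It gives a continuous version with all Hölder exponents below

* $\frac12(\frac1\theta-\frac\theta p)$ jointly, in the metric $|t-s|\vee R(x,y)$;
* $\frac12(1-\frac dp)$ at a fixed time;
* $\frac12(\frac1\theta-\frac1p)$ at a fixed point.

Other regularity results on fractals treat additive noise [HY0] or the parabolic Anderson model [BCCK], where all moments are finite.

On an interval, sufficiency of $2p>4$ in (O) and of $2p>6$ in (M), with the corresponding Hölder exponents, follows from classical methods [W, DZ]. Agresti, Germ and Veraar [AGV] prove scaling-sharp Sobolev and Besov estimates on Euclidean domains. These give continuity strictly above the critical integrability. Cox and van Winden [CW] obtain sharp logarithmic moduli for stochastic integrals indexed by a metric space.

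### 1.3 New results

Define the random *profile* of $\sigma$, and an associated function $v$, by
$$f(r)=\inf\{\lambda\ge0:\nu(a>\lambda)\le r^D\},\qquad v(r)=\Big(\int_0^rf(s)^2ds\Big)^{1/2}.$$

**Theorem 1 (optimal criteria).** *$U$ has a continuous version in each of the following situations.*

*(a) Case (O), and $\displaystyle\int_0^{1/2}\frac{v(r)}{r\sqrt{\log(1/r)}}\,dr<\infty$ a.s.*

*(b) Case (M), and $\int_0^1f(r)r^{-1/2}dr<\infty$ a.s., that is, $\sigma\in L^{2Q,1}(Z)$ a.s. If $\beta=0$, then also*
$$\mathbb E\sup_Z|u|\le C\,\mathbb E\int_0^1f(r)r^{-1/2}dr.$$

*(c) Case (M), $\sigma$ is deterministic, and $\int_0^1f(r)^2dr<\infty$, that is, $\sigma\in L^{2Q,2}(Z)$.*

*Each criterion is optimal. If a nonincreasing $f_0:(0,\infty)\to[0,\infty)$ violates it, then there is a coefficient of the stated type with $f\le f_0$ for which $U$ is well defined and has no continuous version.*

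**Theorem 2 (exact moment threshold).** *Let $p\ge1$ and $\kappa\ge0$. In either case, the condition*
$$\sup_{z\in Z}\mathbb E\big[a(z)^{2p}\log^\kappa(e+a(z))\big]<\infty$$
*guarantees a continuous version if and only if $p>D$, or $p=D$ and $\kappa>2D-1$.*

For $Y\subset Z$, let $\omega_Y(r)=\sup\{|u(z)-u(z')|:z,z'\in Y,\ \rho(z,z')\le r\}$. Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing with $\psi(2y)\le C\psi(y)$. Each entry of the following table specifies a number $J$ and a modulus $\Phi(r)$, where
$$\alpha=\tfrac12(1-J/p),\qquad L=\log(1/r).$$

| $Y$ | Case (O) | Case (M) |
|---|---|---|
| $Z$ | $J=\theta$, $\ \Phi=r^\alpha\sqrt L$ | $J=Q$, $\ \Phi=r^\alpha$ |
| $\{t\}\times F$ | $J=0$, $\ \Phi=r^{1/2}\sqrt L\,\psi(L)$ | $J=d$, $\ \Phi=r^\alpha\psi(L)$ |
| $[0,1]\times\{x\}$ | $J=\theta$, $\ \Phi=r^\alpha$ | $J=\theta$, $\ \Phi=r^\alpha\psi(L)$ |

**Theorem 3 (optimal moduli).** *Fix an entry, and let $p\ge1$ and $p>J$. Assume $(H_p)$ and, if $\psi$ occurs, $\sum_n\psi(n)^{-2p}<\infty$. Then $u|_Y$ has a continuous modification with $\omega_Y(r)=o(\Phi(r))$ a.s.*

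*All six entries are sharp, for every $t>0$ and $x\notin\Gamma$:*

*(i) If $\psi$ does not occur, then for every positive function $\epsilon(r)\to0$ there is a $\sigma$ satisfying $(H_p)$ with $\limsup_{r\to0}\omega_Y(r)/(\epsilon(r)\Phi(r))=\infty$ a.s.*

*(ii) If $\psi$ occurs and $\sum_n\psi(n)^{-2p}=\infty$, then there is a $\sigma$ satisfying $(H_p)$ with $\limsup_{r\to0}\omega_Y(r)/\Phi(r)=\infty$ a.s.*

In all our counterexamples $\beta=0$, each $\sigma_s$ is a bounded multiplication operator, and $\mathcal F_0$ may carry auxiliary randomness.

On the Sierpiński gasket, the threshold for $p$ falls from about $9.93$ to $3.15$ in (O) and $5.30$ in (M). The joint exponent of [HY] rises to $\frac12(\frac1\theta-\frac D{\theta p})$. In (O), the fixed-time exponent rises to $\frac12$ for every $p\ge1$. For the nonlinear equations of [HY, §§5–6], the required moment order falls from above $2(d+1)^2$ to above $2d+2$ and $4d+2$, respectively.

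Sufficiency of $p>Q$ alone would also follow from the increment bounds of [HY] by an anisotropic Kolmogorov argument. Our main contributions are the endpoint criteria and the matching counterexamples. To our knowledge, Theorem 1(b), its optimality, and the critical case of Theorem 2 are new even on an interval. There the optimal spaces are $L^{6,1}$ and $L^{6,2}$. Veraar and van Winden [VW] found a different gap between predictable and deterministic integrands, for Hilbert-norm continuity with specially constructed semigroups.

## 2. Kernel estimates

Averaging $g(x)^2\le2g(y)^2+2r\mathcal E(g)$ over $y\in B(x,r)$ gives
$$\|g\|_\infty^2\le C\big(r^{-d}\|g\|^2+r\mathcal E(g)\big),\qquad0<r\le1.\tag{3}$$
The spectral theorem gives $\mathcal E(S_sg)\le\|g\|^2/s$. Taking $r=s^{1/\theta}$ in (3), we see that $g\mapsto S_sg(x)$ is represented by some $q_s^x\in H$. Its version $q_s(x,y)=\langle q_{s/2}^x,q_{s/2}^y\rangle$ is symmetric and nonnegative, has integral at most 1, and satisfies
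$$\|q_s^x\|^2+q_s(x,y)\le Cs^{-d/\theta},\qquad0<s\le1.\tag{4}$$
In particular there is an orthonormal eigenbasis, with $S_s\varphi_i=e^{-\lambda_is}\varphi_i$. Eigenfunctions with $\lambda_i=0$ are constant. Applying (1) to partial sums of $\sum_{\lambda_i>0}\lambda_i^{-1}(\varphi_i(x)-\varphi_i(y))\varphi_i$ gives
$$\int_0^\infty\|q_s^x-q_s^y\|^2ds=\sum_{\lambda_i>0}\frac{(\varphi_i(x)-\varphi_i(y))^2}{2\lambda_i}\le\frac{R(x,y)}2.\tag{5}$$
Also,
$$\|q_{s+h}^x-q_s^x\|^2=\|(S_h-I)S_{s/2}q^x_{s/2}\|^2\le C(1\wedge h/s)^2s^{-d/\theta}.$$
Integrating this and using (4) and (5), we obtain
$$\int_Z(k_z-k_{z'})^2d\nu\le C\rho(z,z').\tag{6}$$
Thus the drift term of $u$ has modulus $O(r^{1/2})$ pathwise. This is $o(\Phi)$ in every positive assertion of Theorem 3, so **from now on $\beta=0$.**

Put
$$V_a(z)=\int a^2k_z^2\,d\nu,\qquad V_a(z,z')=\int a^2(k_z-k_{z'})^2d\nu,$$
and write $V_A$ when $a=1_A$. The increment $u(z)-u(z')$ is the terminal value of a continuous local martingale with quadratic variation at most $V_a(z,z')$.

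In case (M), call every Borel set $A\subset Z$ *admissible*, and put $Y_*=Z$. In case (O), the admissible sets are those of the form $I\times F$, and $Y_*=[0,1]\times\{x\}$ for a fixed $x$. On $Z$ and its slices, $dz$ denotes the natural probability measure.

**Lemma 4.** *Fix $\eta>D/(D-1)$. If $A$ is admissible and $\nu(A)\le\ell^D\le1$, then*
$$V_A(z)\le C\ell,\qquad V_A(z,z')\le C(\rho(z,z')\wedge\ell),\qquad\int_{Y_*}V_A(z)^\eta dz\le C\ell^{\eta+D}.$$

*Proof.* In case (O), $V_A(z)\le C\int_0^{\ell^\theta}s^{-d/\theta}ds\le C\ell$. In case (M), time lags below $\ell^\theta$ give the same bound, and larger lags contribute at most $C\ell^{-2d}\nu(A)\le C\ell$. The second estimate now follows from (6).

Exchanging the two variables of the kernel in this computation gives $\int_{A'}V_A\,dz\le C\ell^D|A'|^{1/D}$ for $A'\subset Y_*$. Taking $A'=\{V_A>\epsilon\ell\}$, we get $|A'|\le C\ell^D\epsilon^{-D/(D-1)}$. Integrate against $\epsilon^{\eta-1}d\epsilon$ over $0<\epsilon\le C$. ∎

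Since $V_a=\int_0^\infty V_{\{a^2>\lambda\}}\,d\lambda$, Lemma 4 gives $V_a(z)\le Cv(1)^2$ and
$$V_a(z,z')\le C\int_0^\infty\big(\rho(z,z')\wedge\nu(a^2>\lambda)^{1/D}\big)d\lambda=Cv(\rho(z,z'))^2.\tag{7}$$
Each condition in Theorem 1 implies $v(1)<\infty$. For (b), this is because monotonicity makes $r^{1/2}f(r)$ bounded. Under $(H_p)$, we have $\sup_z\mathbb EV_a(z)<\infty$, and (6) with the Burkholder–Davis–Gundy (BDG) and Minkowski inequalities gives
$$\mathbb E|u(z)-u(z')|^{2p}\le C\rho(z,z')^p.\tag{8}$$

In all these situations, $u$ is well defined and continuous in probability, so we may take it jointly measurable. Moreover,
$$\int_0^t\|S_{t-s}\sigma_s\|_{HS}^2\,ds\le\int_FV_a((t,x))\,\mu(dx)<\infty\quad\text{a.s.}$$
Hence $U(t)$ is well defined. The stochastic Fubini theorem [DZ], after localisation, gives $u(t,\cdot)=U(t)$ a.s. It therefore suffices to construct continuous modifications of $u$.

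## 3. Two chaining lemmas

In this section $Y$ is one of the three sets in the table. The first lemma is a Fernique-type bound with a random modulus; compare [CW].

**Lemma 5.** *Let $w(r)=\sup\{V_a(z,z')^{1/2}:z,z'\in Y,\ \rho(z,z')\le r\}$. Suppose that a.s. $w$ is bounded and $\int_0^{1/2}w(r)\,dr/(r\sqrt{\log(1/r)})<\infty$. Then $u|_Y$ has a continuous modification, and a.s., for all large $n$,*
$$\omega_Y(2^{-n})\le C\sum_{k\ge0}\sqrt{n2^k}\,\big(w(3\cdot2^{-n2^k})+2^{-n2^k}\big).\tag{9}$$

*Proof.* Choose increasing $2^{-n}$-nets $Y_n\subset Y$ with $\#Y_n\le C2^{nQ}$. The exponential martingale inequality gives
$$\mathbb P\big(|u(z)-u(z')|>M\sqrt n\,2^i,\ V_a(z,z')\le4^i\big)\le2e^{-M^2n/2}.$$
For large $M$, this is summable over $n$, over $z,z'\in Y_n$ and over integers $|i|\le n$. By Borel–Cantelli and boundedness of $w$, a.s. for all large $n$,
$$|u(z)-u(z')|\le2M\sqrt n\,\big(V_a(z,z')^{1/2}+2^{-n}\big)\qquad(z,z'\in Y_n).$$
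Chaining through nearest points of $Y_n,Y_{2n},Y_{4n},\dots$ proves (9) on $\bigcup_jY_j$. The integral condition gives $\sum_k2^{k/2}w(3\cdot2^{-2^k})<\infty$, so $u$ is uniformly continuous on that set. Its continuous extension is a modification, by continuity in probability. ∎

The second lemma is a form of the Garsia–Rodemich–Rumsey argument [GRR]. Let $D_Y\in\{Q,d,\theta\}$ be the Ahlfors dimension of $(Y,\rho)$. For $m\ge2$ and $n\ge0$, put
$$X_n=\Big(2^{2nD_Y}\iint_{z,z'\in Y,\ \rho(z,z')\le3\cdot2^{-n}}|u(z)-u(z')|^m\,dz\,dz'\Big)^{1/m}.$$

**Lemma 6.** *If $\sum_nX_n<\infty$ a.s., then $u|_Y$ has a continuous modification with $\omega_Y(2^{-n})\le C\sum_{j\ge n}X_j$ for all $n\ge0$.*

*Proof.* Let $u_n(z)$ be the average of $u$ over the ball of radius $2^{-n}$ about $z$ in $Y$. If $\rho(z,z')\le2^{-n}$, Jensen's inequality gives
$$|u_n(z)-u_n(z')|+|u_n(z)-u_{n+1}(z)|\le CX_n.$$
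Thus $u_n$ converges uniformly to a function with the stated modulus. By Lebesgue differentiation and Fubini, the limit equals $u(z)$ a.s. for almost every $z$. Continuity in probability extends this to every $z$. ∎

## 4. Proofs of the positive statements

### 4.1 Theorem 1(a) and sufficiency in Theorem 2

By (7) and Lemma 5, the integral condition in (a) implies continuity. This holds in case (M) as well as in case (O).

For Theorem 2, we may assume $p=D$ and $\kappa>2D-1$. By Fubini and equimeasurability, $\int_0^1f^{2D}\log^\kappa(e+f)\,r^{D-1}dr<\infty$ a.s. Splitting according to whether $f(r)\le r^{-1/4}$, we obtain
$$\int_0^{1/2}(rf(r)^2)^D\log^\kappa(1/r)\,\frac{dr}r<\infty.$$
Hölder's inequality for the measure $dr/r$ now gives
$$v(r)=O\big(\log(1/r)^{-(\kappa+1-D)/(2D)}\big).$$
Since $(\kappa+1-D)/(2D)>1/2$, the integral condition holds.

These arguments use only the lower bound in (2).

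### 4.2 An endpoint estimate and Theorem 1(b)

**Proposition 7.** *Let $Y=Y_*$, $0\le\alpha<\frac12$ and $\gamma\ge1$. Choose $m>\gamma$ with $(\eta+D)/m<\frac12-\alpha$. Suppose that a.s. $v(1)<\infty$ and*
$$\Xi:=\sum_{j\ge1}\big(2^{-j(1/2-\alpha)}f(2^{-j})\big)^\gamma<\infty.$$
*Then $\sum_n(2^{n\alpha}X_n)^\gamma$ is a.s. finite, and its expectation is at most $C\,\mathbb E\Xi$.*

*Proof.* Here $D_Y=D$. Define $N_n(a)$ as we defined $X_n$, with $V_a(z,z')^{1/2}$ in place of $|u(z)-u(z')|$. This is a monotone seminorm in $a$.

*Deterministic step.* Let $A$ be admissible with $\nu(A)\le\ell^D\le1$, and put $r=2^{-n}$. If $\rho(z,z')\le3r$, Lemma 4 gives
$$V_A(z,z')^{m/2}\le C(r\wedge\ell)^{m/2-\eta}\big(V_A(z)^\eta+V_A(z')^\eta\big).$$
Integration yields $N_n(1_A)^m\le Cr^{-D}(r\wedge\ell)^{m/2-\eta}\ell^{\eta+D}$. By the choice of $m$, there is $\epsilon>0$ such that
$$r^{-\alpha}N_n(1_A)\le C\ell^{1/2-\alpha}\min(r/\ell,\ell/r)^\epsilon.$$

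The sets $A_j=\{a>f(2^{-j})\}$ are admissible and satisfy $\nu(A_j)\le2^{-jD}$. Since $f(1)=0$, we have $a\le\sum_{j\ge0}f(2^{-j-1})1_{A_j}$ almost everywhere. Hence
$$2^{n\alpha}N_n(a)\le C\sum_{j\ge0}2^{-\epsilon|n-j|}\,2^{-j(1/2-\alpha)}f(2^{-j-1}).$$
Young's inequality gives
$$\sum_n(2^{n\alpha}N_n(a))^\gamma\le C\,\Xi.\tag{10}$$

*Probabilistic step.* BDG and Fubini give $\mathbb EX_n^m\le C\,\mathbb EN_n(a)^m$, and the same holds for every stopped coefficient. We use Lenglart's stopping argument. The process $t\mapsto N_n(a1_{[0,t]})$ is adapted, nondecreasing and, by dominated convergence, continuous. Set $\sigma$ to zero after this process reaches $\lambda$. This leaves $X_n$ unchanged a.s. on $\{N_n(a)<\lambda\}$, so
$$\mathbb P(X_n>\lambda)\le\mathbb P(N_n(a)\ge\lambda)+C\lambda^{-m}\,\mathbb E(N_n(a)\wedge\lambda)^m.$$
Since $\gamma<m$, integration against $\lambda^{\gamma-1}d\lambda$ gives $\mathbb EX_n^\gamma\le C\,\mathbb EN_n(a)^\gamma$. Together with (10), this proves the expectation bound.

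For a.s. finiteness, apply the last inequality to $\sigma$ stopped when the continuous process $\sum_n(2^{n\alpha}N_n(a1_{[0,t]}))^\gamma$ reaches $M$. By (10), the events on which no stopping occurs increase to a set of full probability as $M\to\infty$. ∎

For Theorem 1(b), take $\alpha=0$ and $\gamma=1$. Then $\Xi\le C\int_0^1f(r)r^{-1/2}dr$, and Lemma 6 gives continuity. Since $u(0,\cdot)=0$, we have $\sup_Z|u|\le\omega_Z(1)\le C\sum_nX_n$. This proves the maximal inequality.

### 4.3 Theorem 1(c)

Now $u$ is Gaussian, with canonical pseudometric $V_a(z,z')^{1/2}$. Given $2N$ points of $Z$, form pairs $(z_i,z_i')$ by repeatedly removing a $\rho$-closest pair among the remaining points.

Let $\nu(A)=\ell^Q>0$ and $0<\epsilon\le1$. Call a pair *bad* if $V_A(z_i,z_i')>\epsilon\ell$. By Lemma 4, a bad pair has $\rho(z_i,z_i')\ge c\epsilon\ell$. Considering the moment when the first bad pair is removed, we see that all points in bad pairs are $c\epsilon\ell$-separated.

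Each bad pair contains a point with $V_A(z)>\epsilon\ell/4$. By (6), $V_A\ge\epsilon\ell/16$ on a ball of radius $c'\epsilon\ell$ about this point. For small $c'$ these balls are disjoint. The last estimate of Lemma 4 therefore bounds the number of bad pairs by $C\epsilon^{-Q-\eta}$. Thus
$$\sum_iV_A(z_i,z_i')\le C\ell\,(N\epsilon+\epsilon^{-Q-\eta}).$$

Take $\epsilon=N^{-1/(Q+\eta+1)}$. The pairing does not depend on $A$, so we can integrate over $A=\{a^2>\lambda\}$ to get
$$\frac1N\sum_iV_a(z_i,z_i')\le Cv(1)^2N^{-1/(Q+\eta+1)}.$$
Hence the packing numbers of the canonical pseudometric grow at most polynomially. By Dudley's entropy theorem [LT, Ch. 11], $u$ has a modification continuous in that pseudometric. By (7), it is $\rho$-continuous.

### 4.4 Upper bounds in Theorem 3

Under $(H_p)$, we have $\int_0^1f^{2p}r^{D-1}dr<\infty$ a.s.

*(M) on $Z$, and (O) at a fixed point.* Here $J=D$. Apply Proposition 7 with $\gamma=2p$ and the $\alpha$ of the table. Then $\Xi=\sum_j2^{-jD}f(2^{-j})^{2p}<\infty$. Thus $X_n=o(2^{-n\alpha})$, and Lemma 6 gives the result.

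*(O) on $Z$.* Hölder's inequality gives
$$v(r)^2\le Cr^{1-\theta/p}\Big(\int_0^rf(s)^{2p}s^{\theta-1}ds\Big)^{1/p}=o(r^{2\alpha}).$$
Now use (7) and (9).

*(M) on either slice.* Here $J=D_Y$. With $m=2p$, (8) gives $\mathbb E(2^{n\alpha}X_n)^{2p}\le C$. Hence $\sum_{n\ge1}(2^{n\alpha}X_n/\psi(n))^{2p}<\infty$ a.s., so $X_n=o(2^{-n\alpha}\psi(n))$. Apply Lemma 6 and the doubling property of $\psi$.

*(O) at a fixed time $t$.* Put $s_j=2^{-j\theta}$ and
$$a_j^2=s_j^{-1}\int_{(t-s_j)^+}^t\|\sigma_s\|^2ds.$$
Jensen's inequality gives $\mathbb Ea_j^{2p}\le C$, so $a_j=o(\psi(j))$ a.s., as above. The function $h(s)=\|q_s^x-q_s^y\|^2$ is nonincreasing. Therefore
$$V_a((t,x),(t,y))\le\sum_{j\ge0}a_j^2\,s_jh(s_{j+1}).$$
By (5), $\sum_js_jh(s_{j+1})\le CR(x,y)$. By (4), $s_jh(s_{j+1})\le C2^{-j}$. Thus $w$ is bounded and, since $\psi(n)\to\infty$,
$$w(2^{-n})^2\le C2^{-n}\max_{j\le n}a_j^2+C\sum_{j>n}2^{-j}a_j^2=o(2^{-n}\psi(n)^2).$$
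Lemma 5 completes the proof. ∎

## 5. Lower bounds for the kernel

**Lemma 8.** *Let $0<r\le1\wedge R(x,\Gamma)$. There is $\phi\in\mathcal D$ with $0\le\phi\le1_{B(x,r)}$, $\phi(x)=1$, $\mathcal E(\phi)\le C/r$, and*
$$\|S_s\phi-\phi\|_\infty^2\le Cs^{1/\theta}/r\qquad(0<s\le1).\tag{11}$$

*Proof.* For $y\ne x$, (1) and truncation give $g_y:F\to[0,1]$ with $g_y(x)=1$, $g_y(y)=0$ and $\mathcal E(g_y)\le2/R(x,y)$. By (1), the function $(2g_y-1)^+$ vanishes on $B(y,R(x,y)/8)$.

By (2), each annulus $\{2^jr\le R(x,\cdot)<2^{j+1}r\}$, $j\ge0$, is covered by boundedly many such balls centred in it. Let $\phi$ be the minimum of 1 and the corresponding functions. Since $\mathcal E(g\wedge h)\le\mathcal E(g)+\mathcal E(h)$, we get $\mathcal E(\phi)\le C\sum_j(2^jr)^{-1}$.

As $\phi$ vanishes on $\Gamma$, the spectral theorem gives $\|S_s\phi-\phi\|^2\le s\mathcal E(\phi)$ and $\mathcal E(S_s\phi-\phi)\le\mathcal E(\phi)$. Now (3), with radius $s^{1/\theta}$, gives (11). ∎

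Test $q_s^x-q_s^y$ against this $\phi$, with $r=s^{1/\theta}/c_0$ and $c_0$ small. Since $\|\phi\|^2\le Cr^d$, we obtain
$$\|q_s^x-q_s^y\|^2\ge cs^{-d/\theta}\quad\text{if }s^{1/\theta}\le c_0\min\{1,R(x,y),R(x,\Gamma)\}.\tag{12}$$

We next use dyadic cubes [HK, Theorem 2.2]. For every $\delta\le1/12$, with $r_n=\delta^n$, there are nested finite Borel partitions $\mathcal P_n$ of $F$ such that each $K\in\mathcal P_n$ satisfies
$$B(x_K,r_n/3)\subset K\subset B(x_K,2r_n).$$
Let $K^+\in\mathcal P_{n+1}$ be the child of $K$ containing $x_K$. Put
$$t_n=r_{n+1}^\theta,\quad e_K=\frac{1_K}{\mu(K)},\quad g_K=e_{K^+}-e_K,\quad A_n(x)=B(x,r_n)\setminus B(x,r_{n+2}).$$

**Lemma 9.** *For a sufficiently small fixed $\delta$, the following hold for $s\in[t_n,2t_n]$. If $K\ne K'$ belong to $\mathcal P_n$ and $R(K,\Gamma)\ge r_n$, then*
$$\|1_KS_sg_K\|^2\ge cr_n^{-d},\qquad\|S_s(g_K-g_{K'})\|^2\ge cr_n^{-d}.\tag{13}$$
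*If $R(x,\Gamma)\ge r_n$, then*
$$\|1_{A_n(x)}q_s^x\|^2\ge cr_n^{-d}.\tag{14}$$

*Proof.* Take $\phi$ from Lemma 8, centred at $x_K$ with radius $\sqrt\delta\,r_n$. It vanishes outside $K$. By (1), (2) and (11), with constants independent of $\delta$,
$$\langle\phi,e_{K^+}\rangle\ge1-C\delta^{1/4},\qquad\langle\phi,e_K\rangle\le C\delta^{d/2},\qquad\|S_s\phi-\phi\|_\infty\le C\delta^{1/4}.$$
For small $\delta$, it follows that $\langle S_sg_K,\phi\rangle\ge3/4$ and $|\langle S_sg_{K'},\phi\rangle|\le1/4$. Cauchy–Schwarz gives (13).

For (14), use $\phi$ centred at $x$ with radius $r_n$. The integral of $q_s^x$ over $B(x,r_n)$ is at least $S_s\phi(x)\ge3/4$. By (4), its integral over $B(x,r_{n+2})$ is at most $C\delta^d\le1/4$. Apply Cauchy–Schwarz again. ∎

Fix such a $\delta$, small enough that also $\pi_K:=\mu(K^+)/\mu(K)\le1/2$. Constants may now depend on $\delta$. In particular, $\pi_K\ge c$ and $t_nr_n^{-d}\ge cr_n$. Fix a large $n_0$ and a cube $G\in\mathcal P_{n_0}$ with $R(G,\Gamma)\ge r_{n_0}$. All sums over levels below start at $n_0$.

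## 6. Counterexamples to continuity

### 6.1 A coefficient that follows the noise

At each scale, the next coefficient moves to a subcube where the latest noise was favourable. The moves are calibrated so that its location stays uniformly distributed, which keeps its pointwise moments small.

**Proposition 10.** *Let $0\le b_n\le1$ and $\sum b_n=\infty$. Let $\tau$ be $\mathcal F_0$-measurable and uniform on $[\frac12,1]$, and put $I_n=(\tau-2t_n,\tau-t_n]$. There are random cubes $K_n\in\mathcal P_n$ such that*
$$\sigma=\sum_nb_nr_n^{-1/2}1_{I_n\times K_n}$$
*is predictable,*
$$\mathbb P(s\in I_n)\le Cr_n^\theta,\qquad\mathbb P(s\in I_n,\ y\in K_n)\le Cr_n^Q\qquad((s,y)\in Z),\tag{15}$$
*and $U$ is well defined but has no continuous version.*

*Proof.* **Construction.** The intervals $I_n$ are disjoint and separated by gaps. Put $\mathcal G_n=\mathcal F_{\tau-2t_n}$ and $K_{n_0}=G$. Given a $\mathcal G_n$-measurable cube $K_n$, define
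$$\xi_n(h)=r_n^{-1/2}\int_{I_n}\langle1_{K_n}S_{\tau-s}h,dW_s\rangle,\qquad h\in H.$$
Conditionally on $\mathcal G_n$, this is a centred Gaussian family, linear in $h$. Random arguments of $\xi_n$ will take finitely many values and are substituted after integration. By (13), $\xi_n(g_{K_n})$ has conditional variance at least $c$.

Let $E_n$ be the event that $\xi_n(g_{K_n})$ exceeds its conditional $(1-\pi_{K_n})$-quantile. On $E_n$, set $K_{n+1}=K_n^+$. Otherwise, choose one of the other children with probability proportional to its measure. For this choice, use the independent noise in the gap between $I_n$ and $I_{n+1}$. Then $K_{n+1}$ is $\mathcal G_{n+1}$-measurable, and for each child $K$ of $K_n$,
$$\mathbb P(K_{n+1}=K\mid\mathcal G_n)=\mu(K)/\mu(K_n).\tag{16}$$

Thus $\sigma$ is predictable. Iterating (16) shows that $K_n$ is independent of $\tau$ and equals a given cube $K\subset G$ of level $n$ with probability $\mu(K)/\mu(G)$. This proves (15). Also $\mathbb E\sigma(s,y)^2\le C\sum r_n^{Q-1}$, so $U$ is well defined.

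**Gain at one step.** Write $K=K_n$. Since $g_K=(1-\pi_K)(e_{K^+}-e_{K\setminus K^+})$ and $\xi_n$ is conditionally centred,
$$\begin{aligned}\mathbb E[\xi_n(e_{K_{n+1}})\mid\mathcal G_n]&=\mathbb E\big[1_{E_n}\xi_n(e_{K^+})+1_{E_n^c}\xi_n(e_{K\setminus K^+})\mid\mathcal G_n\big]\\&=(1-\pi_K)^{-1}\,\mathbb E[1_{E_n}\xi_n(g_K)\mid\mathcal G_n]\ \ge c.\end{aligned}\tag{17}$$
The last inequality uses the variance bound and $c\le\pi_K\le1/2$.

**Accumulation.** Put $\zeta_n=\sum_{j<n}b_j\xi_j(e_{K_n})$. Then
$$\zeta_{n+1}-\zeta_n=b_n\xi_n(e_{K_{n+1}})+\sum_{j<n}b_j\xi_j(e_{K_{n+1}}-e_{K_n}).$$
By (16), $\mathbb E[e_{K_{n+1}}\mid\mathcal G_n]=e_{K_n}$, so the last sum has conditional mean zero. By (17),
$$\mathbb E[\zeta_{n+1}-\zeta_n\mid\mathcal G_n]\ge cb_n.$$

To bound the fluctuations, let $j\le n$, and let $K\in\mathcal P_{n+1}$ have parent $\hat K$. Since $S_se_K$ is an average of the kernels $q_s^x$ over $x\in K$, (4) and (5) give
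$$\mathbb E[\xi_j(e_K)^2\mid\mathcal G_j]\le C,\qquad\mathbb E[\xi_j(e_K-e_{\hat K})^2\mid\mathcal G_j]\le Cr_n/r_j.$$
These two values of $\xi_j$ are $\mathcal G_{j+1}$-measurable. By (16),
$$\mathbb P(K_{n+1}=K\mid\mathcal G_{j+1})=1_{K\subset K_{j+1}}\frac{\mu(K)}{\mu(K_{j+1})}\le C\,1_{K\subset K_j}\frac{\mu(K)}{\mu(K_j)}.$$
The last expression is $\mathcal G_j$-measurable. Condition first on $\mathcal G_{j+1}$, then on $\mathcal G_j$, and sum over $K$. This yields
$$\|\zeta_{n+1}-\zeta_n\|_{L^2(\mathbb P)}\le C\sum_{j\le n}\delta^{(n-j)/2}b_j.$$

Let $B_N=\sum_{n<N}b_n$. In the Doob decomposition of $\zeta_N$, the predictable part is at least $cB_N$. By Young's inequality, the martingale part has variance at most $C\sum_{n<N}b_n^2\le CB_N$. Therefore $\zeta_N\to\infty$ in probability.

**Contradiction.** Suppose that $\tilde u$ is a continuous version. For each eigenfunction,
$$\langle\tilde u(t,\cdot),\varphi_i\rangle=e^{-\lambda_it}\int_0^te^{\lambda_is}\langle\sigma_s\varphi_i,dW_s\rangle.$$
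Both sides are continuous, so this holds a.s. for all $t$ simultaneously. Take $t=\tau-2t_N$, before which $\sigma$ is bounded. Expanding each $e_K$, $K\in\mathcal P_N$, in eigenfunctions gives
$$\zeta_N=\langle\tilde u(\tau-2t_N,\cdot),S_{2t_N}e_{K_N}\rangle.$$
Since $\|S_{2t_N}e_{K_N}\|_{L^1}\le1$, we get $|\zeta_N|\le\sup_Z|\tilde u|<\infty$ for all $N$. This is a contradiction. ∎

### 6.2 Necessity in Theorem 2

Take $b_n=1/(n\log n)$. View $\sigma$ either in case (O) or in case (M). By (15), in both cases
$$\sup_z\mathbb E\big[a(z)^{2D}\log^{2D-1}(e+a(z))\big]\le C\sum_nb_n^{2D}n^{2D-1}=C\sum_n\frac1{n\log^{2D}n}<\infty.$$
This coefficient therefore satisfies the hypothesis whenever $p<D$, or $p=D$ and $\kappa\le2D-1$. Proposition 10 completes the proof of Theorem 2. ∎

### 6.3 Optimality in Theorem 1

Consider pulses of height $b_nr_n^{-1/2}$ on disjoint sets of $\nu$-measure at most $Cr_n^D$. Choose $C_0$ so that the pulses of levels at least $n$ occupy measure at most $(C_0r_n)^D$, and put
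$$b_n=\min\{1,\ r_n^{1/2}f_0(C_0r_n)\}.$$
A pulse can exceed $f_0(r)$ only if $C_0r_n<r$. Hence the resulting profile satisfies $f\le f_0$.

*Criterion (b).* If $\int_0^1f_0(r)r^{-1/2}dr=\infty$, then $\sum b_n=\infty$, and Proposition 10 applies.

*Criterion (c).* If $\int_0^1f_0^2=\infty$, then $\sum b_n^2=\infty$. Fix $x\in G$, and place deterministic pulses on $(1-2t_n,1-t_n]\times A_n(x)$. By (4), for every $t$,
$$\int_0^t\|S_{t-s}\sigma_s\|_{HS}^2\,ds\le C\sum_nr_n^{d-1}t_n^{1/\theta}<\infty,$$
so $U$ is well defined. By (14), the centred Gaussian variable $\langle U(1-2t_N),q_{2t_N}^x\rangle$ has variance at least $c\sum_{n<N}b_n^2\to\infty$. A continuous version would bound all these variables by its supremum, which is impossible.

*Criterion (a).* Suppose $f_0$ violates (a). If $\int_0^1f_0(r)r^{-1/2}dr=\infty$, use Proposition 10 in case (O), with the above $b_n$.

Otherwise $v_0(r)=(\int_0^rf_0^2)^{1/2}$ is finite. Take $\sigma_s=f_0((1-s)^{1/\theta})\,\mathrm{Id}$ for $s<1$. Its profile is at most $f_0$, so $U$ is well defined. By (12) and concavity of $v_0^2$, the canonical metric $\mathsf d$ of the Gaussian field $u(1,\cdot)$ satisfies
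$$\mathsf d(x,y)\ge c\,v_0(R(x,y))\qquad(x,y\in G).$$

A continuous version of $U$ would give a bounded modification of this field. By Talagrand's majorizing measure theorem [T], there would then be a probability measure $\mathfrak m$ on $G$ with
$$\sup_{x\in G}\int_0^\infty\sqrt{\log\frac1{\mathfrak m(B_{\mathsf d}(x,\epsilon))}}\,d\epsilon<\infty.$$
Within $G$, we have $B_{\mathsf d}(x,cv_0(r))\subset B(x,r)$. Also $\int_G\mathfrak m(B(x,r))\,\mu(dx)\le Cr^d$. For small $r$, Markov's inequality therefore gives $\mathfrak m(B(x,r))\le r^{d/2}$ on a set of measure at least $\mu(G)/2$.

Substitute $\epsilon=cv_0(r)$ and average over $x\in G$. This gives $\int_0^{1/2}\sqrt{\log(1/r)}\,dv_0(r)<\infty$. By Fubini, $f_0$ satisfies (a), a contradiction. Theorem 1 is proved. ∎

## 7. Sharpness of the moduli

Fix an entry of the table. We use only levels large enough that $2t_n<t$ in the fixed-time row and $r_n\le R(x,\Gamma)$ in the fixed-point row. All random choices below are independent and $\mathcal F_0$-measurable.

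**Locations.** In the fixed-time row, put $\tau_n=t$. In the other rows, choose $\tau_n$ uniformly in $t_n\mathbb Z\cap[\frac12,1]$. Put $I_n=(\tau_n-2t_n,\tau_n-t_n]$. Define $A_n\subset F$ as follows.

* In case (O), $A_n=F$.
* In case (M) at a fixed point $x$, $A_n=A_n(x)$.
* In the other two entries of (M), $A_n$ is uniform among the cubes of $\mathcal P_n$ contained in $G$.

In all six entries, $\mathbb P(z\in I_n\times A_n)\le Cr_n^J$ for every $z$.

**Heights.** In (i), put $\chi_n=1$. Choose $b_n\ge0$, supported on a sparse subsequence, with
$$\sum b_n^{2p}<\infty,\qquad\limsup_n b_n/\epsilon(4r_n)=\infty.$$
In (ii), choose $b_n\ge1$ with $b_n/\psi(n)\to\infty$ and $\sum b_n^{-2p}=\infty$. Let $\chi_n$ be Bernoulli with mean $b_n^{-2p}$, so that a.s. $\chi_n=1$ infinitely often. Set
$$h_n=\chi_nb_nr_n^{-J/(2p)},\qquad\sigma=\sup_nh_n1_{I_n\times A_n}.$$
Redefine $\sigma_s=0$ on the null set of times lying in infinitely many $I_n$. Then every $\sigma_s$ is bounded.

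**Moments.** In (i), $\mathbb E\sigma(z)^{2p}\le C\sum b_n^{2p}$. In (ii), each level contributes at most $C$. A given $z$ can be covered at no more than two levels, because the fixed time windows are disjoint and the annuli overlap at most twice. So $(H_p)$ holds in both cases.

**Oscillations.** Conditionally on $\mathcal F_0$, the continuous modification of $u|_Y$ is a centred Gaussian field. Write $\mathbb E_0$ for conditional expectation.

In the fixed-point row, (14) shows that $u(\tau_n,x)-u(\tau_n-2t_n,x)$ has conditional variance at least $ch_n^2r_n$. In the other two entries of (M), (13) gives the same bound for $\langle u(\tau_n,\cdot),g_{A_n}\rangle$. Each of these variables is at most $\omega_Y(4r_n)$ in absolute value. Hence
$$\mathbb E_0\,\omega_Y(4r_n)\ge ch_nr_n^{1/2}=c\chi_nb_nr_n^\alpha.$$

In the remaining two entries of (O), consider the variables $\langle u(\tau_n,\cdot),g_K\rangle$ for $K\in\mathcal P_n$ with $K\subset G$. There are at least $cr_n^{-d}$ of them. By (13), their mutual conditional $L^2$ distances are at least $ch_nr_n^{1/2}$. Sudakov's inequality [LT, Ch. 3] states that $N$ jointly Gaussian centred variables with mutual distances at least $\ell$ have expected maximum at least $c\ell\sqrt{\log N}$. Thus, for large $n$,
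$$\mathbb E_0\,\omega_Y(4r_n)\ge c\chi_nb_nr_n^\alpha\sqrt n.$$

Let $\tilde\Phi=\epsilon\Phi$ in (i) and $\tilde\Phi=\Phi$ in (ii). In every entry, the choice of $b_n$ gives
$$\mathbb E_0\sup_n\frac{\omega_Y(4r_n)}{\tilde\Phi(4r_n)}=\infty\quad\text{a.s.}$$
This supremum is a supremum of absolute values of a countable, conditionally centred Gaussian family. By the Gaussian zero–one law and Fernique's integrability theorem [LT, Ch. 3], such a supremum either has finite mean or is a.s. infinite. It is therefore a.s. infinite. Each term is finite, so (i) and (ii) follow. ∎
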